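\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\bet}{\widetilde{\beta}}
\newcommand{\gat}{\widetilde{\gamma}}
\newcommand{\vt}{\widetilde{v}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\eBS}{e^{\rm BS}}
\DeclareMathOperator{\ord}{ord}
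\DeclareMathOperator{\Res}{Res}
\begin{document}
\title[Brian\c con-Skoda and {\L}ojasiewicz exponents]{Brian\c con-Skoda exponents and the {\L}ojasiewicz gradient exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ be a singular holomorphic germ in $n$ variables with Jacobian ideal $(\partial f)$, minimal exponent $\widetilde{\alpha}_f$, and {\L}ojasiewicz gradient exponent $\theta<1$. Jung, Kim, Saito and Yoon proved that $f^k\in(\partial f)$ for $k>n-2\widetilde{\alpha}_f$. We show that $f^k\in(\partial f)^m$ for $k>n-\widetilde{\alpha}_f-\widetilde{\beta}_f+(m-1)\theta$, where $\widetilde{\beta}_f\geq\widetilde{\alpha}_f$ is the minimal exponent of a general perturbation of $f$ of order $\lceil 1/(1-\theta)\rceil$. For $m=1$ this lowers their bound for non-isolated singularities, by an amount that can be arbitrarily large. In each dimension there are germs for which the new bound is exact for all $m$. Factors $f$ may be traded for elements of the radical of $(\partial f)$, each counted with weight $1-\theta$. The proof rests on a quantitative form of the theorem for deformations of isolated singularities.
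\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
Let $f$ be a nonzero holomorphic function on a complex manifold $X$ of dimension $n$, and let $0\in X$ be a point where $f$ and $df$ vanish. We shrink $X$ around $0$ whenever convenient. Write $\mm$ for the maximal ideal at $0$, $(\dd f)$ for the Jacobian ideal, and $I$ for its radical. The {\it minimal exponent} $\alt_f$ is the smallest root of $b_f(-s)/(1-s)$, where $b_f(s)$ is the local Bernstein-Sato polynomial. For $m\ges1$, put
$$\eBS_m(f):=\min\{k\in\N\mid f^k\in(\dd f)^m\},$$
so that $\eBS(f):=\eBS_1(f)$ is the {\it Brian\c con-Skoda exponent}. The bound $\eBS(f)\les n$ of \cite{BrSk} was improved by Jung, Kim, Saito and Yoon \cite[Thm.\,1]{JKSY1} to
$$\eBS(f)\les[\,n-2\alt_f\,]+1.\leqno(1)$$
For isolated singularities this goes back to Varchenko \cite{Va1}, and it is refined in \cite{JKSY2} when moreover the monodromy is semisimple.
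\sk
We improve (1) by means of the {\it {\L}ojasiewicz gradient exponent} $\theta=\theta_f$, the least number such that $|f|^{\theta}\les C|df|$ near $0$ for some constant $C$. It is rational and $0<\theta<1$, see \cite{LT}. For $h\in\mm^2$ and an integer $d\ges2$, set
$$\alt^{(d)}_h:=\max\{\alt_{h+g}\mid g\in\mm^d,\ h+g\ne0\}.\leqno(2)$$
The maximum is attained for general $g$, see 1.2 below. We define
$$\bet_f:=\alt_f^{(d)}\quad\text{with}\quad d:=\lceil1/(1-\theta)\rceil.\leqno(3)$$
Thus $\bet_f\ges\max(\alt_f,n/d)$. If the singularity is isolated, then $\bet_f=\alt_f$. Our main result is as follows.
\msn
{\bf Theorem~1.} {\it For integers $k,j\ges0$ and $m\ges1$, we have
$$f^kI^j\subset(\dd f)^m\quad\text{if}\quad k+(1-\theta)j>n-\alt_f-\bet_f+(m-1)\theta.\leqno(4)$$
In particular,}
$$\eBS(f)\les[\,n-\alt_f-\bet_f\,]+1.\leqno(5)$$
\sk
The difference between the bounds (1) and (5) can be arbitrarily large, and there are non-isolated singularities for which (5) is an equality while (1) is not, see Remark~3.4a. For higher powers of the Jacobian ideal we get a two-sided estimate, in which the lower bound comes from the definition of $\theta$.
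\msn
{\bf Corollary~1.} {\it For every $m\ges1$,}
$$m\theta\les\eBS_m(f)\les[\,n-\alt_f-\bet_f+(m-1)\theta\,]+1.\leqno(6)$$
\sk
The method of \cite{JKSY1} gives $\eBS_m(f)\les[\,n-2\alt_f\,]+m$, whose slope in $m$ is never the correct one. The theorem of \cite{BrSk} gives $\eBS_m(f)\les\lceil(n+m-1)\theta\rceil$, which has the correct slope but does not involve $\alt_f$. In every dimension there is a germ for which the upper bound in (6) is an equality for all $m$ at once, see Remark~3.4b. The case $k=0$ of (4) is an effective Nullstellensatz.
\msn
{\bf Corollary~2.} {\it We have $I^j\subset(\dd f)$ if $(1-\theta)j>n-\alt_f-\bet_f$. Consequently, if $f\in(\dd f)+I^{\nu}$ with $\nu\ges1$, then}
$$\eBS(f)\les\Bigl[\frac{n-\alt_f-\bet_f}{(1-\theta)\nu}\Bigr]+1.\leqno(7)$$
\sk
For a homogeneous isolated singularity of degree $d$, the first assertion is Macaulay's sharp bound $j>n(d-2)$. The inequality (7) is sharp as well, see Remark~3.4c.
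\sk
Theorem~1 follows from a finer statement. Let $D$ run over the prime components of the divisor defined by $(\dd f)$ on the normalized blow-up of this ideal. Their images $S\subset X$ are the {\it distinguished subvarieties}, as in \cite{EL}. For each of them put
$$c_S:={\rm codim}_XS,\quad\theta_S:=\max_{D\mapsto S}\frac{\ord_D(\dd f)}{\ord_Df}\les\theta,\quad d_S:=\lceil1/(1-\theta_S)\rceil.$$
Choose a germ of submanifold $T_S$ of dimension $c_S$ transversal to $S$ at a smooth point of $S$, and set $\beta_S:=\alt^{(d_S)}_{f|T_S}$.
\msn
{\bf Theorem~2.} {\it Let $\qq\subset(\dd f)$ be a reduction of $(\dd f)$ generated by $\ell$ functions, for instance $\qq=(\dd f)$ and $\ell=n$. Let $k\ges0$, $m\ges1$, and let $h$ be a holomorphic function on $X$ vanishing to order at least $j_S\ges0$ at a general point of each distinguished subvariety $S$. Then $f^kh\in\qq^m$ provided that, for every $S$,}
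$$k+(1-\theta_S)j_S>c_S-2\beta_S+(\ell-c_S+m-1)\theta_S.\leqno(8)$$
\sk
A duality argument in the manner of Lipman and Sathaye \cite{LS} reduces Theorem~2 to an estimate for sums of residues along polar curves. These sums are controlled by a statement about deformations of isolated singularities, Proposition~2.1. It also has the following consequence, which at $t=0$ is the isolated case of (1).
\msn
{\bf Theorem~3.} {\it Assume that $f$ has an isolated singularity, and let $F(x,t)$, $t\in(\C^r,0)$, be any unfolding of $f$. Let $U(t)$ be the matrix of multiplication by $F$ in a basis of the free $\C\{t\}$-module $\C\{x,t\}/(\dd_xF)$. Let $\rho(t)$ be its spectral radius, that is, the largest modulus of a critical value of $F(\cdot,t)$. For each integer $k>n-2\alt_f$ there is a constant $C$ such that}
$$\|U(t)^k\|\les C\rho(t)^{k-n+2\alt_f}\quad\text{\it near }\,t=0.\leqno(9)$$
\sk
We prove Proposition~2.1 by applying the main inclusion of \cite{JKSY1} to functions of the form $F(x,us)+s^N$. Such families were used by Loeser \cite{Lo} and by Dirks and Musta\c t\u a \cite{DM} for Teissier's conjecture on hyperplane sections. The principle that equisingular directions raise the $V$-filtration by one goes back to Varchenko and Chmutov \cite{VC}. Approximation by isolated singularities, of arbitrarily high order, was suggested in connection with (1) by Musta\c t\u a, see \cite[Rem.\,2.2a]{JKSY1}. The gain in (5) comes from showing that order $\lceil1/(1-\theta)\rceil$ is enough along the polar curves.
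\sk
Section~1 collects the properties of minimal exponents that we need and a lemma on idempotents. Section~2 treats deformations and proves Theorem~3. Section~3 contains the proofs of Theorems~2 and~1, followed by examples.

\bs\bs
\vbox{\centerline{\bf 1. Preliminaries}
\bsn
Here we state the results quoted from the literature and prove two lemmas. ``Almost all'' always refers to Lebesgue measure.}
\msn
{\bf 1.1.~Microlocal $V$-filtration.} Let $h$ be a nonzero holomorphic function on a connected manifold $M$. We denote by $\Vt_h^{\al}\subset\OO_M$ the microlocal $V$-filtration of \cite{Sa1}, \cite{Sa2}. For $\al=p+\al'$ with $p\in\N$ and $\al'\in(0,1]$, this coherent ideal consists of the coefficients $a_p$ of the sections $\sum_{i\les p}a_i\dd_t^i\delta(t-h)$ lying in the step $V^{\al'}$ of the Kashiwara-Malgrange filtration. Let $z\in h^{-1}(0)$, and put $\alt_{h,z}=+\infty$ if $dh(z)\ne0$. We use the following facts.
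\msn
(a) We have $\Vt^{\al}_{h,z}=\OO_{M,z}$ if and only if $\al\les\alt_{h,z}$. Moreover $(\dd h)\Vt_h^{\al}\subset\Vt_h^{\al+1}$. See \cite[(1.3.8)]{Sa2}, \cite[(1.1.7)]{JKSY1}.
\msn
(b) By \cite[(2.1.9) and Cor.\,1.1d]{JKSY1}, $\Vt_{h,z}^{\al}=(\dd h)\Vt_{h,z}^{\al-1}$ for $\al>\dim M-\alt_{h,z}$. Hence
$$\Vt^{\al}_{h,z}\subset(\dd h)^m\quad\text{if}\quad\al>\dim M-\alt_{h,z}+m-1.\leqno(1.1.1)$$
(c) If $M'$ is a submanifold through $z$ and the germ of $h|_{M'}$ is nonzero, then $\alt_{h|M',z}\les\alt_{h,z}$. This follows from (a) and the restriction theorem on complex manifolds \cite[Thm.\,1.2]{SY}.
\msn
(d) Let $M\to\Lambda\subset\C^r$ be a submersion with fibers $M_{\la}$. For almost all $\la$, the restriction of $\Vt_h^{\al}$ to $M_{\la}$ is contained in $\Vt^{\al}_{h|M_{\la}}$ for every $\al$. Indeed, by Sard's theorem almost all fibers are transversal to a Whitney stratification of $h^{-1}(0)$, and the $V$-filtration commutes with such restrictions \cite[Thm.\,1.1]{DMST}.
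\msn
(e) For isolated singularities, the minimal exponent is additive for sums of functions in separate variables \cite{Ma}, does not decrease under small deformations \cite[Thm.\,2.11]{St}, and is constant in $\mu$-constant families \cite{Va2}.
\msn
{\bf 1.2.~General perturbations.} Let $h\in\mm^2\subset\C\{x_1,\dots,x_n\}$ and $d\ges2$. Call $g\in\mm^d$ {\it general for} $h$ if the Milnor number of $h+g$ is as small as possible. Taking for $g$ a large multiple of $\sum x_i^d$ shows that the minimum is at most $(d-1)^n$. So generality is a nonempty Zariski-open condition on the $d^n$-jet of $g$. On a line in $\mm^d$ through a general element, all but finitely many elements are therefore general.
\sk
By 1.1(e), $\alt_{h+g}$ has the same value for all general $g$. Applying 1.1(a), (c) and (d) to the line joining an arbitrary element of $\mm^d$ to a general one, we see that this value is the maximum $\alt_h^{(d)}$ in (2). By 1.1(e) again, $\alt^{(d)}_h$ does not decrease under small deformations of $h$ in $\mm^2$.
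\sk
If $f$ has an isolated singularity, then $|x|^{\theta/(1-\theta)}\les C|df|$ by \cite{Te2}. For $d$ as in (3) and $g\in\mm^d$, the family $f+\ep g$ is then $\mu$-constant for small $\ep$. This gives $\bet_f=\alt_f$, as stated in the introduction.
\msn
{\bf Lemma~1.2.} {\it Let $B\subset\C^r$ be a polydisc, and let $f(x,y)\in(x)^2$ be holomorphic near $\{0\}\times B\subset\C^c\times\C^r$. Put $f_y:=f(\cdot,y)$. For almost all $y_0\in B$, we have}
$$\alt^{(d)}_{f,(0,y_0)}\les\alt^{(d)}_{f_{y_0}}+r/d.\leqno(1.2.1)$$
\msn
{\it Proof.} Let $E$ be the space of polynomials in $x$ whose terms have degrees in $[d,d^{\,c+r}]$. Consider the family $P=f(x,y)+g_0(x)$ with parameter $\la=(y,g_0)\in B\times E$. Outside a null set of parameters the singularity is isolated and Teissier's condition (c) holds \cite[Ch.\,II]{Te1}. This means that $|\dd_{\la}P|\les C|x|\,|\dd_xP|$ near $(0,\la)$. All monomials of degree $d$ in $x$ occur among the derivatives $\dd_{\la}P$, so near such a point
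$$|x|^{d-1}\les C|\dd_xP|,\qquad|\dd_yP|\les C|\dd_xP|.\leqno(1.2.2)$$
For almost all $y_0$ we can thus choose a polynomial $g(x,y-y_0)$, general for the germ of $f$ at $(0,y_0)$, such that (1.2.2) holds near $(0,y_0)$ with $g_0=g(x,0)$. Set
$$H_t(x,\eta):=f(x,y_0+t\eta)+g(x,t\eta)+\textstyle\sum_{i=1}^r\eta_i^d.$$
For small $t\ne0$, a linear change of coordinates turns $H_t$ into $f+g+t^{-d}\sum(y_i-y_{0,i})^d$, which is a general perturbation. So $\alt_{H_t}$ is the left-hand side of (1.2.1).
\sk
Let $(x,\eta)$ be a critical point of $H_t$ in a fixed small ball, and put $\sigma=|x|+|\eta|$. The equation $\dd_xH_t=0$ gives $|\dd_xP(x,y_0+t\eta)|\les C'|t|\sigma^{d-1}$. Using (1.2.2) and $\dd_{\eta}H_t=0$, we deduce that
$$|x|^{d-1}+|\eta|^{d-1}\les C''|t|\sigma^{d-1}.$$
For small $t$ this forces $\sigma=0$. Hence the family $H_t$ is $\mu$-constant near $t=0$, and 1.1(e) gives $\alt_{H_t}=\alt_{H_0}=\alt_{f_{y_0}+g_0}+r/d$. This proves Lemma~1.2.
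\msn
{\bf 1.3.~Idempotents.} Let $K$ be the algebraically closed field of convergent Puiseux series in $s$, with valuation $\ord$ normalized by $\ord s=1$. Let $(R,\mm_R)$ be its valuation ring, which is Henselian. Let $A$ be a commutative $R$-algebra, free of finite rank. For $a\in A_K:=A\otimes_RK$, we denote by $\ord a$ the least order of its coordinates in an $R$-basis of $A$. The algebra $A_K$ is a product of local algebras with residue field $K$, so each of its elements has a value in $K$ on each factor.
\msn
{\bf Lemma~1.3.} {\it Let $a,b\in A_K$ and $m\ges1$. Assume that $a\in(w-b)^mA$ for infinitely many $w\in\C$. Let $\ee\in A_K$ be the idempotent of the factors on which the value of $b$ lies in $R$. Then $\ee a\in A$.}
\msn
{\it Proof.} For $\psi\in K(w)$, let $\Sigma(\psi)$ be the sum of the residues of $\psi\,dw$ at the points of $R$. We claim that $\Sigma(\psi)\in R$ if $\psi(w)\in R$ for infinitely many $w\in\C$. Write $\psi=p/q_1q_2$ with $p\in K[w]$, where $q_1$ is monic with all its roots in $R$, and $q_2$ is a product of factors $1-w/w_i$ with $w_i\notin R$. Then $p\in R[w]$ by Lagrange interpolation. Since $q_2\equiv1$ modulo $\mm_R$, it is invertible in $R[w]/(q_1)$. Now $\Sigma(\psi)$ is the coefficient of $w^{\deg q_1-1}$ in the remainder of $pq_2^{-1}$ modulo $q_1$, and the claim follows.
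\sk
Apply the claim to the coordinates of $w^{m-1}(w-b)^{-m}a$. On each local factor, the only finite pole of $w^{m-1}(w-b)^{-m}$ is the value of $b$. The residue there is $1$, as the expansion at infinity shows. So the resulting element of $A$ is $\ee a$. This proves Lemma~1.3.

\bs\bs
\vbox{\centerline{\bf 2. Deformations of isolated singularities}
\bsn
We now estimate elements of a relative Jacobian algebra in terms of critical values, and deduce Theorem~3.}
\msn
{\bf 2.1.~The main estimate.} Let $\Lambda\subset\C^r$ be open ($r\ges0$), and let $F(x,s,\la)$ be holomorphic near $\{0\}\times\{0\}\times\Lambda\subset\C^n\times\C\times\Lambda$. Fix $\al\in\Q$ and set $\ka:=n-2\al$. We assume that, for every $\la\in\Lambda$, the germ $F(\cdot,0,\la)$ belongs to $\mm^2$ and has an isolated singularity with minimal exponent at least $\al$. Then
$$A_{\la}:=R\otimes_{\C\{s\}}\C\{x,s\}/(\dd_xF(x,s,\la))$$
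is free of finite rank over $R$. The local factors of $A_{\la,K}$ correspond to the {\it critical arcs}, that is, the $\ga\in(\mm_R)^{\oplus n}$ with $\dd_xF(\ga,s,\la)=0$. For $N\in\Q_{>0}$, let $\ee_N\in A_{\la,K}$ be the idempotent of the critical arcs with $\ord F(\ga)\ges N$.
\msn
{\bf Proposition~2.1.} {\it Let $\Pi$ be a product of $k>\ka$ factors, each equal to $F$ or to one of the $\dd F/\dd\la_i$. For almost all $\la\in\Lambda$, we have in $A_{\la,K}$}
$$\ord(\ee_N\Pi)\ges N(k-\ka).\leqno(2.1.1)$$
\msn
{\it Proof.} In Steps 1 and 2 we assume that $\ka\in\Z$ and that every factor of $\Pi$ is one of the $\dd F/\dd\la_i$. We put $m:=k-\ka\ges1$.
\sk
{\it Step} 1. Let $N$ be an integer $\ges2$. We show that, for almost all $\la$,
$$\ord(\ee_N\Pi)\ges(N-1)m.\leqno(2.1.2)$$
It is enough to work near a point $\la_0\in\Lambda$. Consider
$$G(x,s,u,\la):=F(x,us,\la)+s^N$$
as a function of all the variables. Its restriction to $u=0$, $\la=\la_0$ has minimal exponent at least $\al':=\al+1/N$ by 1.1(e). Near $(0,0,0,\la_0)$ we therefore have, by 1.1(c) and (a),
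$$1\in\Vt_G^{\al'},\qquad\Pi(x,us,\la)\in\Vt_G^{\al'+k}.$$
By 1.1(d), the same holds for the germ $G_{u,\la}:=G(\cdot,\cdot,u,\la)$ on $(\C^{n+1},0)$, for almost all $(u,\la)$ near $(0,\la_0)$. Since
$$(\al'+k)-\bigl((n+1)-\al'+m-1\bigr)=2/N>0,$$
we get $\Pi(x,us,\la)\in(\dd G_{u,\la})^m$ from (1.1.1). Replacing $s$ by $s/u$ and passing to $A_{\la}$, we find
$$\Pi\in(\dd_sF+Nu^{-N}s^{N-1})^mA_{\la}.$$
By Fubini's theorem, for almost all $\la$ this holds for infinitely many $u$. So Lemma~1.3 applies with
$$a=s^{-(N-1)m}\Pi,\qquad b=s^{1-N}\dd_sF,\qquad w=-Nu^{-N}.$$
On a critical arc, $(\dd_sF)(\ga)$ is the derivative of $F(\ga)\in\mm_R$ with respect to $s$. Hence $\ord b(\ga)=\ord F(\ga)-N$, and the idempotent of Lemma~1.3 is $\ee_N$. This gives (2.1.2).
\sk
{\it Step} 2. Let $N$ be rational. For positive integers $q$ with $qN\in\Z_{\ges2}$, apply Step~1 to $F(x,s^q,\la)$ and $qN$. We get $q\ord(\ee_N\Pi)\ges(qN-1)m$ for almost all $\la$. Letting $q\to\infty$ gives (2.1.1).
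\sk
{\it Step} 3. In the general case, choose $p\ges1$ with $p\ka\in\Z$, and consider
$$F':=\textstyle\sum_{i=1}^p\xi_iF(x^{(i)},s,\la^{(i)})$$
with parameters $(\la^{(i)},\xi_i)\in\Lambda\times\C^*$. By 1.1(e), it satisfies our assumptions with $pn,p\al,p\ka$ in place of $n,\al,\ka$. Its algebra is $\bigotimes_iA_{\la^{(i)}}$. Up to a nonzero constant, $\Pi^{\otimes p}$ is a product of $pk$ derivatives of $F'$ with respect to the parameters, so Step~2 applies to it.
\sk
The critical arcs of $F'$ are the $p$-tuples $(\ga_i)$ of critical arcs. For fixed $(\la^{(i)})$ and for $\xi$ outside finitely many hyperplanes, we have $\ord\sum\xi_iF(\ga_i)=\min_i\ord F(\ga_i)$ for all these tuples. The idempotent for $F'$ is then $\ee_N^{\otimes p}$. Let $o(\la)$ denote the left-hand side of (2.1.1). Since $\ord$ is additive on tensor products, we obtain
$$\textstyle\sum_{i=1}^po(\la^{(i)})\ges pN(k-\ka)$$
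for almost all $(\la^{(i)})\in\Lambda^p$. If $Z\subset\Lambda$ is the set where (2.1.1) fails, then $Z^p$ is a null set, and hence so is $Z$. This proves Proposition~2.1.
\msn
{\bf 2.2.~Proof of Theorem~3.} Let $\sigma_i(t)$ be the $i$th elementary symmetric function of the eigenvalues of $U(t)$. Then $\rho(t)$ is comparable to $\max_i|\sigma_i(t)|^{1/i}$. So a suitable power of (9) asserts that certain holomorphic functions are integral over an ideal of $\C\{t\}$. By the valuative criterion \cite{LT}, it suffices to compare orders along each holomorphic arc $t=t(s)$ with $t(0)=0$.
\sk
Let $N$ be the least order of a critical value of $F(x,t(s))$. If all the critical values vanish identically, let $N$ be arbitrarily large. Then $\ee_N=1$, and Proposition~2.1 with $\Lambda$ a point gives $\ord F^k\ges N(k-n+2\alt_f)$. The entries of $U(t(s))^k$ have at least this order, as required.

\bs\bs
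\vbox{\centerline{\bf 3. Proof of the main theorems}
\bsn
We express ideal membership through traces along polar curves and bound these traces by Proposition~2.1. Examples are given at the end.}
\msn
{\bf 3.1.~A criterion for membership.} Let $z$ denote coordinates on $X$, and let $Y\subset T^*X\times\C$ be the closure of
$$\{(z,df(z)/s,s)\mid z\in X,\ s\ne0\}\cong X\times\C^*.$$
This is a reduced analytic space of dimension $n+1$, and $Y_0:=Y\cap\{s=0\}$ is conic of pure dimension $n$. Away from the zero section, $Y$ is a $\C^*$-bundle over the blow-up of $(\dd f)$, and $s$ generates the pull-back of $(\dd f)$ there. So the components of $\{s=0\}$ on the normalization of $Y$ correspond to the divisors $D$ of the introduction.
\sk
On such a component $\ord_Df>\ord_Ds$, because $\theta<1$. Hence the Liouville form $df/s$ restricts to zero on it. The components of $Y_0$ are therefore conic Lagrangian, and we recover the known fact that they are the conormal varieties $T_S^*X$ of the distinguished subvarieties.
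\sk
Let $\omega_Y$ be the dualizing sheaf of $Y$, viewed as a sheaf of meromorphic $(n+1)$-forms, see \cite{Ba}. It is torsion-free and satisfies Serre's condition $S_2$. If $\pi:(Y,p)\to\C^{n+1}$ is finite, a meromorphic form $\eta$ belongs to $\omega_{Y,p}$ if and only if ${\rm Tr}_{\pi}(\phi\eta)$ is holomorphic for every $\phi\in\OO_{Y,p}$. The next lemma is a version of an argument of \cite{LS}.
\msn
{\bf Lemma~3.1.} {\it Let $\qq=(g_1,\dots,g_{\ell})$ be a reduction of $(\dd f)$, and let $h$ be holomorphic on $X$. If $\eta:=h\,s^{-m-\ell}dz\wedge ds$ belongs to $\omega_Y$ at one point of each component of $Y_0$, then $h\in\qq^m$ at $0$.}
\msn
{\it Proof.} By the condition $S_2$, the sheaves $s^{-i}\omega_Y/\omega_Y$ have no embedded components. The locus where $\eta\notin\omega_Y$ is thus a union of components of $Y_0$, and so it is empty.
\sk
Put $M=X\times\C^{\ell}\times\C$ with coordinates $(z,w,s)$. The functions $w_i=g_i/s$ define a map $\chi:Y\to M$, which is finite since $\qq$ is a reduction. The functions $\phi_i=g_i-sw_i$ annihilate $\chi_*\OO_Y$, so there is a morphism from their Koszul complex to $\chi_*\OO_Y$. Dualizing it, we get
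$$\chi_*\omega_Y={\mathcal E}xt^{\ell}_{\OO_M}(\chi_*\OO_Y,\omega_M)\to\omega_M/(\phi_1,\dots,\phi_{\ell})\omega_M.$$
Over $s\ne0$, the space $Y$ is the transversal intersection of the $\{\phi_i=0\}$, and this map is the adjunction isomorphism. It sends $s^{-\ell}dz\wedge ds$ to $\pm dz\wedge dw\wedge ds$. The image of $\eta$ therefore gives a convergent series $\psi=\sum_{a,i}\psi_{a,i}(z)w^as^i$ with
$$s^{-m}h(z)=\psi(z,g(z)/s,s),\qquad g:=(g_1,\dots,g_{\ell}).$$
This identity is valid for $s$ on a fixed small circle and $z$ close to $0$. Comparing the coefficients of $s^{-m}$, we find $h=\sum_{|a|\ges m}\psi_{a,|a|-m}\,g^a\in\qq^m$. This proves Lemma~3.1.
\msn
{\bf 3.2.~Traces along polar curves.} Fix a distinguished subvariety $S$. In this subsection we write
$$c=c_S,\quad d=d_S,\quad N=1/\theta_S>1,\quad\ka=c-2\beta_S.$$
The definition of $d_S$ gives
$$(d-1)(N-1)\ges1,\quad\text{that is,}\quad d(N-1)\ges N.\leqno(3.2.1)$$
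Take local coordinates $(x,y)\in\C^c\times\C^{n-c}$ with $S=\{x=0\}$ and $T_S=\{y=0\}$. Let $(v,v')$ be the dual coordinates, so that $T_S^*X=\{x=v'=0\}$. Choose a general point $p=(0,y_0;v_0,0)$ of $T^*_SX\subset Y_0$ with $y_0$ close to $0$. Then $\alt^{(d)}_{f_{y_0}}\ges\beta_S$ by 1.2, and we may assume the following.
\msn
(i) No other component of $Y_0$ passes through $p$. Hence $\pi:=(y,v,s)$ is finite on $(Y,p)$.
\par\noindent
(ii) The fiber of $Y_0$ over $(0,y_0)$ lies in $\{v'=0\}$, since Whitney's condition (a) holds generically. Hence $|\dd_yf|=o(|\dd_xf|)$ as $(x,y)\to(0,y_0)$.
\par\noindent
(iii) Near $p$, the map $\pi$ is unramified over $s\ne0$. For this we move $\pi(p)$ off the other components of the branch locus.
\ms
By (iii), the sheets of $\pi$ are given by functions $x=\ga_i(s,y,v)$, $1\les i\les\deg\pi$, which are holomorphic in $(s^{1/q},y,v)$ for some $q$ and vanish for $s=0$. The Hessian $\det\dd_x^2f$ has no zero on these sheets for $s\ne0$. By (ii), if $(x,y,v,s)$ is close to $(0,y_0,v_0,0)$, $s\ne0$ and $\dd_xf=sv$, then $v'=\dd_yf/s$ is small. So in a neighborhood of that point, for $s\ne0$,
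$$\dd_xf(x,y)=sv\iff x=\ga_i(s,y,v)\ \text{ for a unique }i.\leqno(3.2.2)$$
\sk
We have $f(\ga_i,y)=O(s^N)$ by (i) and the definition of $\theta_S$. The critical value $u_i:=f(\ga_i,y)-s\,v\cdot\ga_i$ involves only powers of $s$ with exponent greater than $1$. It satisfies $u_i-s\dd_su_i=f(\ga_i,y)$ and $\dd_vu_i=-s\ga_i$. Therefore $u_i=O(s^N)$, and
$$\ga_i=O(s^{N-1}).\leqno(3.2.3)$$
\msn
{\bf Proposition~3.2.} {\it Let $k\in\N$, $a\in\N^c$, $b\in\N^{n-c}$, and assume $k':=k+|a|+|b|>\ka$. Then}
$$\sum_i\frac{f^k\,(sx)^a\,(\dd_yf)^b}{\det\dd_x^2f}(\ga_i,y)=O\bigl(s^{N(k'-\ka)}\bigr).\leqno(3.2.4)$$
\msn
{\it Proof.} Choose $g(x)\in(x)^d$ general for $f_{y_0}$, and set
$$F:=f(x,y)+\ep g(x)-s\,v\cdot x,\qquad\la:=(y,v,\ep).$$
\sk
{\it Step} 1. We deform the $\ga_i$ to critical arcs of $F$. By (3.2.1) and (3.2.3), the functions $\psi_i:=s^{-1}(\dd_xg)(\ga_i)$ are holomorphic in $(s^{1/q},y,v)$. Fix a small open ball $W$ around $v_0$. For $s$ small and $\la$ in a small polydisc $\Omega$ around $(y_0,v_0,0)$, the equation
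$$\vt+\ep\,\psi_i(s,y,\vt)=v\leqno(3.2.5)$$
has a unique solution $\vt_i\in W$, holomorphic in $(s^{1/q},\la)$. Then $\gat_i:=\ga_i(s,y,\vt_i)$ is a critical arc of $F$, equal to $\ga_i$ for $\ep=0$. These arcs are distinct by (3.2.2), and $\ord F(\gat_i)\ges N$ by (3.2.1) and (3.2.3). By the chain rule,
$$H_i:=(\det\dd_x^2F)(\gat_i)=(\det\dd_x^2f)(\gat_i,y)\cdot\det(1+\ep\,\dd_v\psi_i)(s,y,\vt_i).$$
So $H_i$ has no zero for $s\ne0$, and it is a power of $s^{1/q}$ times a unit. Put
$$\Pi:=(F-v\cdot\dd_vF)^k(-\dd_vF)^a(\dd_yF)^b,\qquad T:=\textstyle\sum_i\Pi(\gat_i)/H_i.$$
Then $T$ is a Laurent series in $s^{1/q}$ whose coefficients are holomorphic on $\Omega$. For $\ep=0$ it is the left-hand side of (3.2.4). It therefore suffices to prove that $\ord T\ges N(k'-\ka)$ for $\la$ in a subset of $\Omega$ of positive measure.
\sk
{\it Step} 2. For small $\ep_0\ne0$, the element $\ep_0g$ is general for $f_{y_0}$. By 1.1(e), the assumptions of 2.1 hold on a neighborhood $\Lambda\subset\Omega$ of $(y_0,v_0,\ep_0)$, with $c,\beta_S$ in place of $n,\al$. For almost all $\la\in\Lambda$, the estimate (2.1.1) holds for all products at once, since there are countably many of them. Fix such a $\la$, and put
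$$\zeta:=s^{1-N}x=-s^{-N}\dd_vF.$$
Since $\Pi$ is a $\C$-linear combination of products of $k'$ factors of the allowed kind, we have
$$\ord\bigl(\ee_N\Pi\,Q(\zeta)\bigr)\ges N(k'-\ka)\quad\text{for all }Q\in R[\zeta_1,\dots,\zeta_c].\leqno(3.2.6)$$
Likewise $\ord(\ee_N\zeta_l^{\nu})\ges-N\ka$ for all large $\nu$. Let $\Gamma$ be the set of critical arcs with $\ord F(\ga)\ges N$. Evaluating at $\ga\in\Gamma$ and letting $\nu\to\infty$, we get $\zeta(\ga)\in R^c$.
\sk
The algebra $R[\zeta]\ee_N$ is thus finite over the Henselian ring $R$, and so it is a product of local rings. Its primitive idempotents are those of the classes in $\Gamma$ for the equivalence relation
$$\zeta(\ga)\equiv\zeta(\ga')\mod\mm_R.\leqno(3.2.7)$$
\sk
{\it Step} 3. The subset $\{\gat_i\}\subset\Gamma$ is a union of such classes. Indeed, let $\ga\in\Gamma$ be equivalent to $\gat_i$, and set $\vt:=v-\ep s^{-1}(\dd_xg)(\ga)$. By (3.2.1) we have $\vt\equiv\vt_i$ modulo $\mm_R$, so $\vt\in W$ for small $s$. Since $\dd_xf(\ga,y)=s\vt$, it follows from (3.2.2) that $\ga=\ga_{i'}(s,y,\vt)$ for some $i'$. Then $\vt$ solves (3.2.5) for the index $i'$, and uniqueness gives $\ga=\gat_{i'}$.
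\sk
Consequently the idempotent $\ee'$ of $\{\gat_i\}$ lies in $R[\zeta]\ee_N$, and $\ord(\ee'\Pi)\ges N(k'-\ka)$ by (3.2.6). The relative Grothendieck residue with denominators $\dd F/\dd x_1,\dots,\dd F/\dd x_c$ is an $R$-linear map $\Res:A_{\la}\to R$. Over $K$ it is the sum of the local residues at the critical arcs. As the $\gat_i$ are nondegenerate, we have $\Res(\ee'\Pi)=T$. So $\ord T\ges N(k'-\ka)$, and Proposition~3.2 is proved.
\msn
{\bf 3.3.~Proof of Theorems~2 and 1.} For Theorem~2, it is enough by Lemma~3.1 to show that $f^kh\,s^{-m-\ell}dz\wedge ds\in\omega_{Y,p}$ for each $S$, in the notation of 3.2. Note that $\ell\ges c$, since the blow-up of $\qq$ has fibers of dimension at most $\ell-1$. Hence (8) implies $k+j_S>\ka$.
\sk
The ring $\OO_{Y,p}$ is generated as a module over the local ring of the target of $\pi$ by monomials in $x$ and $v'=\dd_yf/s$. Since $h\in(x)^{j_S}$, we only need to show that the traces of the forms
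$$f^kx^a(v')^b\,s^{-m-\ell}\,dx\wedge dy\wedge ds\qquad(|a|\ges j_S)$$
are holomorphic. We have
$$dx\wedge dy\wedge ds=s^c(\det\dd_x^2f)^{-1}\pi^*(dv\wedge dy\wedge ds).$$
By Proposition~3.2, the order of each trace along $s=0$ is therefore at least
$$N(k-\ka)+(N-1)j_S+c-m-\ell.$$
The inequality (8), multiplied by $N$, says that this number is greater than $-1$. The order is an integer, so the trace is holomorphic. This proves Theorem~2.
\sk
For Theorem~1, let $d$ be as in (3). By 1.1(a) and 1.2, we may shrink $X$ so that $\alt_{f,z}\ges\alt_f$ and $\alt^{(d)}_{f,z}\ges\bet_f$ at every singular point $z$. Let $S$ be a distinguished subvariety of dimension $r=n-c_S$, written locally as $\{x=0\}$. Take $T_S=\{y=y_0\}$ with $y_0$ outside a null set. Then $\beta_S\ges\alt_{f_{y_0}}\ges\alt_f$ by 1.1(d). Since $d_S\les d$, Lemma~1.2 gives also $\beta_S\ges\alt^{(d)}_{f_{y_0}}\ges\bet_f-r/d$. Thus $2\beta_S\ges\alt_f+\bet_f-r/d$, and for $\ell=n$ the right-hand side of (8) is at most
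$$n-\alt_f-\bet_f+(m-1)\theta-r(1-\theta-1/d).$$
Here $1-\theta-1/d\ges0$. For $h\in I^j$ we can take $j_S=j$, and the left-hand side of (8) is then at least $k+(1-\theta)j$. So Theorem~1 follows from Theorem~2. The upper bound in Corollary~1 and Corollary~2 are its cases $j=0$ and $k=0$, respectively.
\msn
{\bf 3.4.~Examples and remarks.} For $p\ges2$, let $\phi_p:=\prod_{i=1}^pz_i^2+\sum_{i=1}^pz_i^{2p+1}$, and let $\phi_1:=z_1^2$. Then $\alt_{\phi_p}=1/2$ and $\eBS(\phi_p)=p$, see \cite[(9)]{JKSY1}. Adding a weighted homogeneous polynomial in new variables preserves $\eBS$ and adds the minimal exponents \cite[(10)]{JKSY1}. The exponent $\theta$ of a sum of functions in separate variables is the maximum of the exponents of the summands, as is clear from the definition.
\msn
{\bf Remark~3.4a.} Let $f=\phi_p+\sum_{i=1}^rx_i^2y_i$ with $r\ges1$, so that $n=p+2r$ and $\alt_f=(r+1)/2$. The integer $d$ in (3) does not depend on $r$. Since $x^2y+y^d$ has minimal exponent $\frac12+\frac1{2d}$, we get $\bet_f-\alt_f\ges\frac r{2d}$, which is unbounded. For $r=1$, the inequality (1) reads $\eBS(f)\les p+1$, whereas (5) gives the true value $\eBS(f)=p$.
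\msn
{\bf Remark~3.4b.} Let $n\ges2$ and $f=\phi_{n-1}+y^b$, with $b$ so large that $\theta=1-1/b$. Then
$$[\,n-2\alt_f+(m-1)\theta\,]=n-2+q\quad\text{with}\quad q:=\bigl[\bigl(m(b-1)-1\bigr)/b\bigr].$$
Since $bq<m(b-1)$, the coefficient of $y^{bq}$ in any element of $(\dd f)^m$ lies in $(\dd\phi_{n-1})$. In $f^{n-2+q}$ this coefficient is a nonzero constant times $\phi_{n-1}^{\,n-2}$, which is not in $(\dd\phi_{n-1})$. So the upper bound in (6) is an equality for every $m\ges1$. For $n=1$ the same holds with $f=y^b$.
\msn
{\bf Remark~3.4c.} Let $f=\sum x_i^d+l^{\nu}$ with $l=\sum x_i$ and $\nu>d\ges3$. Then $\alt_f=\bet_f=n/d$, $\theta=1-1/d$, and $f\equiv(1-\nu/d)\,l^{\nu}$ modulo $(\dd f)$. So (7) reads $\eBS(f)\les[\,n(d-2)/\nu\,]+1$. This is an equality, because $l^i\ne0$ for $i\les n(d-2)$ in the associated graded ring $\C[x]/(x_1^{d-1},\dots,x_n^{d-1})$ of the Jacobian algebra. These examples have semisimple monodromy, so they also fall under the case considered in \cite{JKSY2}.
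\msn
{\bf Remark~3.4d.} Theorem~1 is not a consequence of the size estimate $|f^k|\les C|df|^{k/\theta}$. Take $f=x_1^3+\dots+x_{n-1}^3+x_n^4$, where $\theta=3/4$, and let $k$ be the least integer greater than $n-2\alt_f=\frac{n-1}3+\frac12$. For large $n$ we have $k/\theta\les(n-1)/2$. Then $x_1\cdots x_{n-1}$ satisfies the same size estimate as $f^k$, but it does not belong to $(\dd f)$.
\msn
{\bf Remark~3.4e.} We do not know whether $\alt_f+\bet_f$ can be replaced by $2\bet_f$ in Theorem~1 for all non-isolated singularities. By the argument in 3.3, this would follow if the term $\ell-c_S$ could be removed from (8).

\end{document}
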